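# On the Dynamics of the Projective Schouten Form

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Connolly's general projective gauge theory of gravity was formulated with one three-parameter Lovelock action. Its vacuum equations were solved under ansätze, and its Schouten form was found not to propagate. We study the dynamics of every polynomial action for the same connection in four dimensions, with torsion and non-metricity left free.

Part I fixes notation and reviews earlier work.

Part II shows that the general action has at most 31 couplings. Every parity-even action with a nondegenerate vacuum is exactly General Relativity on an explicit open set of field values. The original action has no solution with invertible co-frame unless its couplings are tuned, and we then solve it wherever its curvature is generic. About any regular vacuum of the full family, the spectrum is the graviton, at most one Fierz–Pauli field and at most one Proca field. The last two are never both healthy. If the Schouten tensor is symmetric and the connection traceless, as in the original theory, and Λ ≥ 0, neither can appear in a healthy spectrum.

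Part III shows that both can appear once these constraints are lifted. One action propagates exactly a massless and a ghost-free massive graviton at linear order on every Einstein background with its cosmological constant. Another is Einstein–Proca theory at the full nonlinear level.

## PUBLIC ABSTRACT

Projective gravity contains a field, the Schouten form, that has been proposed as a source of dark energy and dark matter. We list all the polynomial laws this field can obey and ask when it carries stable waves. Under laws with mirror symmetry it carries none near the vacuum, and Einstein's theory results. Under suitable other laws it behaves as a massive cousin of the graviton or of the photon.

# PART I: MOTIVATIONS

## 1 PROJECTIVE GAUGE THEORY

We first recall the fields of [1] and define the actions to be studied. We then describe the closest known results.

### 1.1 Fundamentals

After nonlinear realization over the Lorentz group, and with $x^*_0=1$, the projective connection is

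$$
\Omega=\begin{pmatrix}\omega^a{}_b&\vartheta^a\\ P_b&0\end{pmatrix},\qquad \omega_{ab}=A_{ab}+Q_{ab}+\eta_{ab}\,w .
$$

Here $\vartheta$ is the co-frame, assumed invertible, and $P$ is the Schouten form. The Lorentz connection $A$ has covariant derivative $D$ and curvature $R$. The shear $Q$ is symmetric and traceless, and $w$ is the Weyl one-form. In [1] one also imposes

$$
w=0,\qquad \vartheta^a\wedge P_a=0 .\tag{1.1}
$$

We call this the *symmetric sector*. Fields are unconstrained unless this sector is named.

We use $\eta=\mathrm{diag}(-,+,+,+)$ and $\epsilon_{0123}=1$. Wedges are suppressed, a dot contracts vector indices, and $\simeq$ denotes equality up to an exact form. Scalars are identified with four-forms through the volume form.

In the APV-gauge of [1], the Higgs vector points along the fibre of the volume bundle. The fibre then enters an invariant five-form only through one closed one-form $\tilde g$. The five-form equals $\tilde g\wedge L$, and fibre integration only rescales the couplings of $L$.

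We call $L$ *polynomial* if it is a Lorentz-invariant four-form built with constant coefficients from $\eta$, $\epsilon$, $R$, the fields $\vartheta,P,Q,w$ and their covariant exterior derivatives. No inverse co-frame or spacetime Hodge dual is allowed.

For forms with an antisymmetric index pair, define

$$
(X,Y):=\tfrac12\epsilon_{abcd}X^{ab}Y^{cd},\qquad (iX)_{ab}:=\tfrac12\epsilon_{abcd}X^{cd}.
$$

Since $i^2=-1$, complex numbers act on such forms. Moreover $(iX,Y)=(X,iY)=-X^{ab}Y_{ab}$, and $i$ commutes with the adjoint action. We write $z=z'+iz''$.

### 1.2 Earlier Work

The theory of [1] extends Thomas–Whitehead gravity [2]. Its Lovelock action is shown there to admit (anti)-de Sitter solutions, after setting torsion and non-metricity to zero and taking $P\propto\vartheta$.

Polynomial Lagrangians for one co-frame were listed by Mardones and Zanelli [3], and Martínez, Rodríguez and Rodríguez-Ruiz [4] extended their programme to non-metricity. Janssen and Jiménez-Cano [5] showed that shear makes the Euler term non-topological.

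With $Q=0$, the pair $(\vartheta,P)$ forms two tetrads sharing one connection. This structure occurs in conformal gauge gravity [6–8], where Wheeler [7] obtained the Einstein equations under the assumption of zero torsion. Alexandrov and Speziale [9] analysed the parity-even two-tetrad action. They found only the graviton at linear order about conformally related tetrads, but eight degrees of freedom nonlinearly.

Healthy massive gravitons are known in bigravity, which has two connections [10], and in torsion theories whose actions use the inverse metric [11]. Linear massive spin-2 theories with a nonsymmetric tensor are also known [12].

We go beyond these works by including the shear, the Weyl form and all parity-odd terms, and by deriving the vanishing of torsion and shear from the field equations. The additional terms change the conclusion of [1, 9]: a single connection can support a ghost-free massive graviton.

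# PART II: PROJECTIVE GRAVITY

## 2 THE GENERAL ACTION

In this section we list the invariants and put the action in a normal form adapted to a vacuum.

### 2.1 Invariants

Let $(e_1,e_2)=(\vartheta,P)$ and $\Sigma_{ij}^{ab}=\frac12(e_i^ae_j^b-e_i^be_j^a)$. The two-form $(Q^2)^{ab}=Q^a{}_cQ^{cb}$ is antisymmetric. Second covariant derivatives reduce to $R$.

By the first fundamental theorem of invariant theory [13], invariants are spanned by complete contractions with $\eta$ and at most one $\epsilon$.

If $\epsilon$ occurs, each of its slots starts a chain of matrices that ends on a vector or on another slot. A chain ending on a vector has degree at least one, with equality only for $e_i$. A nonvanishing chain joining two slots has degree at least two, with equality only for $R$ and $Q^2$. The total degree is four, so these are the only possible factors.

If $\epsilon$ does not occur, the invariant is a product of the following nonvanishing factors.

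| Degree | Factors |
|---|---|
| 1 | $w$ |
| 2 | $e_1\cdot e_2,\quad dw$ |
| 3 | $e_i\cdot De_j,\quad e_1\cdot Qe_2,\quad \mathrm{tr}(Q\,DQ)$ |
| 4 | $De_i\cdot De_j,\quad e_i\cdot Re_j,\quad (Qe_i)\cdot De_j,\quad e_1\cdot DQ\,e_2,\quad e_i\cdot Q^2e_j,\quad \mathrm{tr}R^2,\quad \mathrm{tr}(DQ)^2,\quad \mathrm{tr}(RQ^2)$ |

The derivatives of the degree-three factors eliminate $De_i\cdot De_j$, $e_1\cdot DQ\,e_2$ and $\mathrm{tr}(DQ)^2$. The derivative of $w\,e_1\cdot e_2$ eliminates $dw\,e_1\cdot e_2$. The forms $(R,R)$, $\mathrm{tr}R^2$ and $dw\,dw$ do not affect the field equations.

**Result 1.** *Up to exact and characteristic forms, every polynomial Lagrangian is*

$$
\begin{aligned}
L={}&(z^{ij}\Sigma_{ij},R)+(y^{ij}\Sigma_{ij}+uR+u_0Q^2,\,Q^2)+v^{ijkl}(\Sigma_{ij},\Sigma_{kl})+\nu_0(e_1\cdot e_2)^2\\
&-2b^{ij}(Qe_i)\cdot De_j+w\big[2k^{ij}e_i\cdot De_j+c_1\,e_1\cdot Qe_2+c_2\,\mathrm{tr}(Q\,DQ)\big].
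\end{aligned}\tag{2.1}
$$

*The couplings $z^{ij}$, $y^{ij}$, $u$ are complex and the rest are real, with $z,y,v$ symmetric in their indices. There are 31 real constants.*

We call $L$ *parity-even* if it contains only the 13 terms with an $\epsilon$. Then $z,y,u$ are real and $\nu_0,b,k,c_1,c_2$ vanish.

### 2.2 Vacua

A *vacuum* is a solution of the form

$$
e_i=p_ie,\qquad Q=w=De=0,\qquad R^{ab}=\lambda e^ae^b,
$$

with constants $p_i$ and $\Lambda=3\lambda$. We require a positive Newton constant, $\mathrm{Re}\,z^{ij}p_ip_j>0$.

Choose $n\neq0$ with $\mathrm{Re}\,z^{ij}p_in_j=0$, and introduce new fields $e,f$ by $e_i=p_ie+n_if$. Both the family (2.1) and the constraints (1.1) are preserved by constant linear changes of the doublet.

We therefore relabel $(e_1,e_2)=(e,f)$ and write $\Sigma=\Sigma_{11}$. In this basis

$$
z:=z^{11}\ \text{ has }\ z'>0,\qquad z^{12}=i\gamma\ \text{ with }\gamma\in\mathbb R .
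$$

The $f$ equation at the vacuum removes the potential term linear in $f$. The $e$ equation fixes the term independent of $f$. The $v$ terms thus become

$$
-\tfrac12\lambda z'(\Sigma,\Sigma)+v_2(\Sigma,\Sigma_{22})+v_3(\Sigma_{12},\Sigma_{22})+v_4(\Sigma_{22},\Sigma_{22}).
$$

We abbreviate

$$
b_j=b^{1j},\qquad k_j=k^{1j},\qquad y=y^{11}+\lambda u,\qquad \mu+i\nu=v_2+i\nu_0+\lambda z^{22}.
$$

Put $A=\hat\omega(e)+\kappa$, where hats refer to the Levi-Civita connection of $e$. The term $(z\Sigma,\hat D\kappa)$ is exact. The terms $(i\Sigma,\hat R)$ and $(i\Sigma_{12},\hat R)$ vanish by the Bianchi identity $\hat Re=0$. Hence

$$
L\simeq z'\big(\mathrm{Scal}(e)-6\lambda\big)+L_2+L_{\ge3},\tag{2.2}
$$

where subscripts count powers of $(f,\kappa,Q,w)$.

There is no linear term. Every metric with $\mathrm{Ric}=3\lambda g$ therefore gives an exact solution with $f=\kappa=Q=w=0$. About it, perturbations of $e$ describe the graviton and decouple from $L_2$.

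## 3 THE RIGID SCHOUTEN FORM

We now show that the parity-even equations force these Einstein solutions on an open set of field values. We then treat the action of [1], which is a degenerate case.

### 3.1 Two Pointwise Conditions

Let $X^{ab}$ be an antisymmetric two-form. Call $X$ *shear-nondegenerate* if the quadratic form $Q\mapsto(X,Q^2)$ is nondegenerate on the 36 components of $Q$. Define also the linear map on the 16 components of $f$,

$$
\mathcal E_X(f)_a:=\epsilon_{abcd}f^bX^{cd}.
$$

Suppose that $X^{ab}=x_{ab}e^ae^b$, with no sum and with all $x_{ab}\neq0$. Write $\bar x_{ab}=x_{cd}$ for complementary pairs of indices.

In a complex orthonormal frame, with $Q_{ab}=Q_{c,ab}e^c$, we have

$$
(X,Q^2)=2\sum_{c\ne d}\bar x_{cd}\,(Q_{c,cc}-Q_{c,dd})\,Q_{d,dc}
+\sum_{c,d,n\ \mathrm{distinct}}\bar x_{cd}\,\big(Q_{c,cn}Q_{d,dn}-Q_{d,cn}Q_{c,dn}\big).
$$

Because $Q$ is traceless, its coordinates may be taken as the twelve differences $Q_{c,cc}-Q_{c,dd}$, the twelve $Q_{d,dc}$, and the twelve components with distinct indices.

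The differences occur only in the first sum, which pairs them nondegenerately with the $Q_{d,dc}$. The components with distinct indices form four $3\times3$ blocks. Each block has zero diagonal and nonzero off-diagonal entries, so it is invertible. Thus $X$ is shear-nondegenerate.

With $f^a=f^a{}_be^b$, the equation $\mathcal E_X(f)=0$ reads

$$
f^b{}_a=0\quad(a\neq b),\qquad \sum_{b\ne a}\bar x_{ab}f^b{}_b=0 .\tag{3.1}
$$

If $X$ is a nonzero multiple of $\Sigma$, this gives $f=0$.

For the Weyl curvature of Schwarzschild–(A)dS with nonzero mass, $x_{01}=x_{23}=2x$ and the other coefficients equal $-x$. The matrix $\bar x$ has eigenvalues $0,4x,-2x,-2x$. In this case $\mathcal E_X$ has rank 15, with kernel spanned by $e$.

### 3.2 Parity-Even Actions

For parity-even $L$, the field $w$ is absent and $z^{12}=0$. The shear equation is

$$
(\mathcal Y,\,\delta Q\,Q+Q\,\delta Q)=0\ \text{ for all }\delta Q,\qquad \mathcal Y:=y^{ij}\Sigma_{ij}+uR+2u_0Q^2 .
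$$

It forces $Q=0$ wherever $\mathcal Y$ is shear-nondegenerate. The $f$ equation then becomes

$$
\mathcal E_{\mathcal X}(f)=0,\qquad \mathcal X:=z^{22}R+v_2\Sigma+\tfrac32v_3\Sigma_{12}+2v_4\Sigma_{22}.
$$

It forces $f=0$ wherever $\mathcal E_{\mathcal X}$ is invertible.

The $A$ equation is now $D\Sigma=0$, which is equivalent to $De=0$. The $e$ equation is Einstein's. At the vacuum $\mathcal Y=y\Sigma$ and $\mathcal X=\mu\Sigma$, so Section 3.1 applies there.

**Result 2.** *Let $L$ be parity-even, with a vacuum at which $y\mu\ne0$. On any open region where $\mathcal Y$ is shear-nondegenerate and $\mathcal E_{\mathcal X}$ is invertible, the full field equations are equivalent to*

$$
Q=0,\qquad f=0,\qquad De=0,\qquad \mathrm{Ric}(e)=3\lambda g .
$$

*Both conditions are pointwise, and they hold whenever the fields and their curvature are close to their vacuum values.*

The argument for $f$ applies unchanged to the model of [9]. Its additional nonlinear solutions must satisfy $\det\mathcal E_{\mathcal X}=0$ wherever $f\neq0$. For $\mu\ne0$ they are thus separated from the vacuum by a finite gap.

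### 3.3 The $\bar{\mathfrak p}$-Lovelock Action

Let $\mathcal K^{ab}=R^{ab}+(Q^2)^{ab}+\frac12(\vartheta^aP^b-\vartheta^bP^a)$ be the antisymmetric Lorentz block of the projective curvature. Up to an overall constant, the coefficient of $\tilde g$ in the action of [1] is

$$
\alpha_2(\mathcal K,\mathcal K)+\tfrac12\alpha_1(\mathcal K,\vartheta\vartheta)+\tfrac1{12}\alpha_0(\vartheta\vartheta,\vartheta\vartheta).
$$

The signature convention affects only the sign of $\alpha_1$.

Assume $\alpha_2\neq0$. Put $P'=P+\frac{\alpha_1}{4\alpha_2}\vartheta$, and let $F$ be $\mathcal K$ with $P$ replaced by $P'$. Completing the square gives

$$
\alpha_2(F,F)+\frac{4\alpha_0\alpha_2-3\alpha_1^2}{48\alpha_2}\,(\vartheta\vartheta,\vartheta\vartheta).
$$

The local variation $\delta\vartheta=\sigma\vartheta$, $\delta P'=-\sigma P'$ leaves $F$ invariant and respects (1.1). The action can therefore be stationary only if the second coefficient vanishes.

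In that case the unconstrained field equations are

$$
(F,\delta Q\,Q+Q\,\delta Q)=0,\qquad \mathcal E_F(\vartheta)=\mathcal E_F(P')=0,\qquad DF=0 .
$$

If $F$ is shear-nondegenerate, then $Q=0$. If also $\mathcal E_F$ has rank 15, then $P'=\sigma\vartheta$ for some function $\sigma$.

Where $\sigma\neq0$, set $e=|\sigma|^{1/2}\vartheta$, so that $F=R+\mathrm{sgn}(\sigma)\Sigma$. Then $DF=0$ gives $De=0$, and $\mathcal E_F(e)=0$ is Einstein's equation.

**Result 3.** *The Lovelock action of [1], with $\alpha_2\ne0$, has no stationary point with invertible co-frame unless $3\alpha_1^2=4\alpha_0\alpha_2$. At this tuning, suppose that $P'\ne0$, that $F$ is shear-nondegenerate, and that $\mathcal E_F$ has rank 15. Then every solution has $Q=0$ and is locally a Weyl rescaling of a torsion-free Einstein solution with $\Lambda\neq0$.*

The tuning was found in [1] for constant $P\propto\vartheta$; here no ansatz is needed. The hypotheses hold for all solutions sufficiently close to Schwarzschild–(A)dS.

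Some nondegeneracy is necessary. On (A)dS, take $Q^{ab}=S^{ab}\alpha$ with $S$ symmetric and traceless and $\alpha$ any one-form. Then $Q^2=0$, so $F$ remains zero and all the equations hold.

## 4 THE DYNAMICAL THEORY

We next compute the spectrum of the full family (2.1). We reduce the connection terms to one bilinear form, eliminate the connection, and diagonalize the remaining action.

### 4.1 Contorsion and Shear

For a matrix of one-forms $N_{ab}=N_{cab}e^c$, contracting the two epsilon symbols gives

$$
(\Sigma,N^2)=N_c{}^c{}_nN_d{}^{nd}-N_{dcn}N^{cnd}.\tag{4.1}
$$

On Lorentz-valued one-forms define the symmetric bilinear form $G(\kappa,\phi):=\frac12(\Sigma,\kappa\phi+\phi\kappa)$. The properties of $i$ give

$$
G(i\kappa,\phi)=G(\kappa,i\phi)=-(\kappa e)\cdot(\phi e).\tag{4.2}
$$

The 24 components of $\kappa$ split into a hook part $\kappa_h$ and a vector part $\kappa_v$. The hook part is traceless with zero cyclic sum. The vector part is $[X]=[X']+i[X'']$ for a complex vector $X$, where $[V]^{ab}:=e^aV^b-e^bV^a$.

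The two parts are $G$-orthogonal and stable under $i$. From (4.1) and (4.2),

$$
G(\kappa_h,\kappa_h)=\tfrac12\kappa_{h\,cab}\kappa_h^{cab},\qquad G([X],[Y])=-6\,\mathrm{Re}(X\cdot Y).
$$

The map $\kappa\mapsto\kappa e$ is a bijection onto vector-valued two-forms. We may therefore define $\phi$ and $q$ by

$$
\hat Df=\phi e,\qquad Qe=qe .
$$

Explicitly, $q_{cab}=Q_{abc}-Q_{bac}$. The shear has three inequivalent parts, which we evaluate with (4.1).

- The totally symmetric traceless part $Q_s$ has $q=0$ and $(\Sigma,Q_s^2)=-Q_{s\,cab}Q_s^{cab}$.
- The hook part has $(\Sigma,Q^2)=\frac12Q_{cab}Q^{cab}$ and $q_{cab}q^{cab}=3Q_{cab}Q^{cab}$.
- The vector part $Q_{cab}=\eta_{ca}V_b+\eta_{cb}V_a-\frac12\eta_{ab}V_c$ has $(\Sigma,Q^2)=18V^2$ and $q=\frac32[V]$.

Also $(i\Sigma,Q^2)=(Qe)\cdot(Qe)=-G(iq,q)$. Together these give

$$
(y\Sigma,Q^2)=G\big((\tfrac13y'-iy'')q_h,q_h\big)-\tfrac43y'\,G(q_v,q_v)-y'\,Q_{s\,cab}Q_s^{cab},\tag{4.3}
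$$

where $q_v$ corresponds to a real vector.

### 4.2 Elimination of the Connection

Define the two-form $B:=e\cdot f$ and the quadratic form

$$
U(f):=(\Sigma,\Sigma_{22})=(f^a{}_a)^2-f^a{}_bf^b{}_a .
$$

We write $U(f,g)$ for its polarization. Note that $(i\Sigma,\Sigma_{22})=B^2$.

Integration by parts gives $e^af^b\hat D\kappa_{ab}\simeq(\kappa e)\cdot\hat Df$. Identifying $w$ with a vector, we also have $([w]e)^a=e^aw$. With (4.2), the quadratic Lagrangian at a vacuum becomes

$$
\begin{aligned}
L_2\simeq{}&G(z\kappa,\kappa)+2\gamma G(i\kappa,\phi)+2G(iq,\,b_1\kappa+b_2\phi)+2G(i[w],\,k_1\kappa+k_2\phi)\\
&+(y\Sigma,Q^2)+\mu U(f)+\nu B^2 .
\end{aligned}\tag{4.4}
$$

Introduce the constants

$$
\rho=\mathrm{Re}\frac1z>0,\qquad \beta=\frac{\gamma b_1}{z}+ib_2,\qquad y_h=\frac{y'}3-iy''+\frac{b_1^2}{z},\qquad y_v=b_1^2\rho-\frac43y' .
$$

We assume $y'\ne0$ and $y_h\ne0$, together with one of the following:

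- **(I)** $w$ is absent from $L$, and $y_v\ne0$.
- **(II)** $k_1\ne0$.

The fields $\kappa$, $Q$ and, in case (II), $w$ are then fixed by their own algebraic equations. In particular $Q_s=0$.

In the hook sector, $\kappa_h=-i(\gamma\phi_h+b_1q_h)/z$ and $q_h=-\beta\phi_h/y_h$. Substitution leaves $G(\zeta\phi_h,\phi_h)$, where

$$
\zeta=\frac{\gamma^2}{z}-\frac{\beta^2}{y_h}.
$$

In the vector sector write $\kappa_v=[X]$, $q_v=[r]$ with $r$ real, and $\phi_v=[\tau]$ with $\tau=t+ia$. Its Lagrangian is

$$
-6\,\mathrm{Re}\Big\{zX^2+2i\gamma X\cdot\tau+2ir\cdot(b_1X+b_2\tau)+2iw\cdot(k_1X+k_2\tau)-\tfrac43y'r^2\Big\}.
$$

In case (I) we eliminate $X$ and then $r$. In case (II), $w$ imposes $X''=-\ell a$ with $\ell=k_2/k_1$, and we then eliminate $X'$ and $r$. The outcome is $-6N(t,a)$, where

$$
\begin{aligned}
N_{\rm I}&=\mathrm{Re}\frac{\gamma^2\tau^2}{z}-\frac{\big(\mathrm{Re}\,\beta\tau\big)^2}{y_v},\\
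N_{\rm II}&=2\gamma\ell\,t\cdot a-\Big[z'\ell^2+\frac{(\gamma-\ell z'')^2}{z'}-\frac{3(b_2-\ell b_1)^2}{4y'}\Big]a^2 .
\end{aligned}
$$

Define the real quadratic form

$$
M(t,a):=N(t,a)-\mathrm{Re}(\zeta\tau^2)=M_{11}t^2+2M_{12}\,t\cdot a+M_{22}a^2 .
$$

We have obtained

$$
L_2\simeq G(\zeta\phi,\phi)-6M(t,a)+\mu U(f)+\nu B^2 .\tag{4.5}
$$

### 4.3 Diagonalization

Let $E(f)$ be the second-order term of $\mathrm{Scal}-6\lambda$, as a four-form, under $e\to e+f$ on an Einstein background. Up to exact forms, it depends only on the symmetric part of $f$ and is invariant under $f\to f+\hat DV$.

For any Lorentz-valued one-form $\psi$, integration by parts and invariance of $\epsilon$ give

$$
(\Sigma_{12},\hat D\psi)\simeq G(\phi,\psi).\tag{4.6}
$$

Expand $(\Sigma,R)-\frac\lambda2(\Sigma,\Sigma)$ to second order, with connection perturbation $\psi$. The terms containing $\psi$ are $G(\psi,\psi)+2G(\phi,\psi)$, so $\psi=-\phi$. This yields

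$$
E(f)\simeq-G(\phi,\phi)+(\Sigma_{22},\hat R)-3\lambda U(f).\tag{4.7}
$$

At a vacuum, $(\Sigma_{22},\hat R)=\lambda U(f)$ and

$$
G(i\phi,\phi)=-\hat Df\cdot\hat Df\simeq-f\cdot\hat Rf=\lambda B^2 .
$$

Equation (4.5) therefore reads

$$
L_2\simeq ZE(f)+\tilde\mu U(f)+\tilde\nu B^2-6M(t,a),\tag{4.8}
$$

$$
Z=-\zeta',\qquad \tilde\mu=\mu+2\lambda Z,\qquad \tilde\nu=\nu+\lambda\zeta''.
$$

We call the vacuum *regular* if the assumptions of Section 4.2 hold and, in addition,

$$
\tilde\mu\ne0,\qquad \chi M_{11}\ne1,\qquad\text{where }\chi:=2\lambda/\tilde\mu .
$$

Regularity holds on an open dense set of couplings.

Introduce a pair of auxiliary vectors $\xi=(\xi_1,\xi_2)$, and put $(V,\tilde V)=M\xi$. Then $-6M(t,a)$ is the stationary value of

$$
6M(\xi)-12(V\cdot t+\tilde V\cdot a).
$$

This remains true when $M$ is singular, since its kernel drops out.

Equation (4.6) with $\psi=[V]$, and equation (4.2) with $dB=-e\cdot\hat Df$, give

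$$
3V\cdot t\simeq U(f,\hat DV),\qquad 6\tilde V\cdot a\simeq-d\tilde V\,B .
$$

The linear terms are thus $-4U(f,\hat DV)+2\,d\tilde V\,B$.

Now make the Stückelberg-type shift

$$
f=f_0+\frac2{\tilde\mu}\hat DV,\qquad B=B_0-\frac2{\tilde\mu}dV .
$$

It leaves $E$ unchanged and removes the mixing $U(f,\hat DV)$. It produces the term $-\frac4{\tilde\mu}U(\hat DV)$, in which

$$
U(\hat DV)\simeq\mathrm{Ric}(V,V)=3\lambda V^2 .
$$

Let $s$ be the symmetric part of $f_0$. Then $U(f_0)=U(s)+\frac12B_0{*B_0}$, where $*$ is the Hodge dual of $e$. Set

$$
x=2\tilde\nu/\tilde\mu,\qquad C=\tilde V-xV .
$$

The terms containing $B_0$ are $\frac{\tilde\mu}2B_0(*+x)B_0+2B_0\,dC$. Since $*^2=-1$, they fix

$$
B_0=-\frac{2(x-*)\,dC}{\tilde\mu(1+x^2)} .
$$

We arrive at

$$
L_2\simeq ZE(s)+\tilde\mu U(s)+\frac{2\,dC\,{*dC}}{\tilde\mu(1+x^2)}+6\big[M(\xi)-\chi V^2\big].\tag{4.9}
$$

Let $J$ be the variational derivative of the kinetic term for $C$. The $\xi$ equations are

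$$
\begin{pmatrix}V\\ \tilde V\end{pmatrix}=\chi V\begin{pmatrix}M_{11}\\M_{12}\end{pmatrix}-\frac J{12}\,M\begin{pmatrix}-x\\1\end{pmatrix}.
$$

Because $\chi M_{11}\neq1$, they express $V$ and $\tilde V$ through $J$. Forming $\tilde V-xV$ gives

$$
12C+\Delta J=0,\qquad \Delta:=M_{22}-2xM_{12}+x^2M_{11}+\frac{\chi\,(M_{12}-xM_{11})^2}{1-\chi M_{11}} .
$$

If $\Delta\ne0$, this is the Proca equation, and the last term of (4.9) reduces to $6C^2/\Delta$. If $\Delta=0$, then $C=0$. It follows that $J$, $V$, $\tilde V$ and $B_0$ all vanish.

The terms in $s$ form the Fierz–Pauli Lagrangian when $Z\ne0$. When $Z=0$, they impose $s=0$.

**Result 4.** *About a regular vacuum of any polynomial action, the spectrum consists of the massless graviton and the following decoupled fields.*

- *If $Z\ne0$, there is one Fierz–Pauli field with $m_2^2=\tilde\mu/Z$. Its kinetic term has the correct sign exactly when $Z>0$.*
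- *If $\Delta\ne0$, there is one Proca field with $m_1^2=3\tilde\mu(1+x^2)/\Delta$. Its kinetic term has the correct sign exactly when $\tilde\mu<0$.*

*There are no other modes.*

Call a massive field *healthy* if its kinetic sign is correct and its squared mass is positive. For spin 2 we also require Higuchi's bound $m_2^2\ge2\lambda$ [14].

A healthy spin-2 field needs $\tilde\mu>0$, while a healthy vector needs $\tilde\mu<0$. The complete list of healthy regular vacua is therefore the following.

| Spectrum | Conditions |
|---|---|
| Graviton only | $Z=0,\ \ \Delta=0$ |
| Graviton and massive spin 1 | $Z=0,\ \ \tilde\mu<0,\ \ \Delta<0$ |
| Graviton and massive spin 2 | $Z>0,\ \ \tilde\mu>0,\ \ \mu\ge0,\ \ \Delta=0$ |

The last row requires a coupling to shear. Indeed, $b_1=b_2=0$ gives $Z=-\gamma^2\rho\le0$.

### 4.4 The Symmetric Sector

Under (1.1) we are in case (I), with $f$ symmetric and $B=a=0$. Only $V=M_{11}\xi_1$ is needed, and it is absent when $M_{11}=0$.

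We now shift $f$ by the symmetric part of $\frac2{\tilde\mu}\hat DV$. On that symmetric part $U\simeq3\lambda V^2-\frac12dV{*dV}$. For $M_{11}\neq0$ we find

$$
L_2\simeq ZE(s)+\tilde\mu U(s)+\frac2{\tilde\mu}\,dV{*dV}+6\Big(\frac1{M_{11}}-\chi\Big)V^2 .\tag{4.10}
$$

Here

$$
M_{11}=N_{11}+Z,\qquad N_{11}=\gamma^2\rho\Big(1-\frac{b_1^2\rho}{y_v}\Big).
$$

We claim that $N_{11}<0$ implies $Z<0$. If $N_{11}<0$, then $\gamma\ne0$ and $0<y_v<b_1^2\rho$. Hence $y'>0$, and so $y_h'>b_1^2\rho>0$.

For any complex $\beta$,

$$
\frac{\beta'^2}{y_h'}-\mathrm{Re}\frac{\beta^2}{y_h}=\frac{(\beta''y_h'-\beta'y_h'')^2}{y_h'\,|y_h|^2}\ge0 .
$$

Since $\beta'=\gamma b_1\rho$, we obtain

$$
Z\le\frac{\gamma^2b_1^2\rho^2}{y_h'}-\gamma^2\rho<0,
$$

which proves the claim.

A healthy spectrum has $Z\ge0$, and therefore $M_{11}\ge Z$. If $Z>0$, the vector is present, and one of the two massive fields is unhealthy.

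If $Z=0$ and the vector is present, then $M_{11}>0$. By (4.10), the vector is healthy only if $\tilde\mu<0$ and $\chi>1/M_{11}$. These inequalities force $\lambda<0$.

**Result 5.** *In the symmetric sector, no regular vacuum has a healthy spectrum containing a massive spin-2 field. If $\Lambda\ge0$, the only healthy spectrum at a regular vacuum is the graviton alone.*

The restriction on $\Lambda$ is sharp. Take $z=\gamma=b_2=1$, $b_1=0$, $y=-3$ and $\mu=\lambda<0$. Then $Z=0$, $M_{11}=1$ and $\chi=2$, and (4.10) describes a healthy vector.

# PART III: THE PROPAGATING SCHOUTEN FORM

## 5 TWO MODELS

We finish by realizing both massive rows of the table in Section 4.3. Throughout, $e=\vartheta$ and $f=P+\lambda\vartheta$, and the constraints (1.1) are lifted.

### 5.1 Massive Spin 2

Choose $m^2>\max(0,2\lambda)$ and consider

$$
\begin{aligned}
L={}&(\Sigma+\Sigma_{22},R)-\tfrac\lambda2(\Sigma,\Sigma)+(m^2-3\lambda)(\Sigma,\Sigma_{22})\\
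&-3(\Sigma,Q^2)-2(Qe)\cdot Df+\nu\,(e\cdot f)^2,\qquad \nu^2=\tfrac5{16}\,m^2(m^2-2\lambda).
\end{aligned}\tag{5.1}
$$

The first line is a two-tetrad action of the kind studied in [9]. The second line supplies the new dynamics.

Here $z=b_2=1$, $\gamma=b_1=0$ and $y=-3$. Hence $y_h=-1$, $y_v=4$ and $\beta=i$, which give

$$
\zeta=-1,\qquad M=t^2-\tfrac54a^2 .
$$

Expand about any metric with $\mathrm{Ric}=3\lambda g$. The elimination in Section 4.2 is algebraic and is unaffected by the background curvature. It gives

$$
L_2\simeq-G(\phi,\phi)+(\Sigma_{22},\hat R)+(m^2-3\lambda)U(f)+\nu B^2-6M .
$$

By (4.7), this is exactly (4.8) with $Z=1$, $\tilde\mu=m^2$ and $\tilde\nu=\nu$, whatever the Weyl curvature.

The steps after (4.8) use only the Einstein condition. With $x=2\nu/m^2$ and $\chi=2\lambda/m^2$, they give

$$
\Delta=\frac{x^2}{1-\chi}-\frac54=0 .
$$

**Result 6.** *Every Einstein metric with $\Lambda=3\lambda$ solves the field equations of (5.1). About each of them, the linearized equations are exactly those of the massless graviton and one ghost-free Fierz–Pauli field of mass $m$. The latter is the symmetric part of $P+\lambda\vartheta$.*

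### 5.2 Massive Spin 1 and Matter

For $k\ne0$, consider

$$
L=(\Sigma,R)-\tfrac\lambda2(\Sigma,\Sigma)+(\Sigma,Q^2)-4(\Sigma,\Sigma_{22})+2k\,w\,e\cdot De-2\,dw\,B .\tag{5.2}
$$

After one integration by parts, this belongs to (2.1).

At fixed $e$ and $w$, it is exactly quadratic and nondegenerate in $(Q,\kappa,f)$. No linearization is needed to solve their equations:

$$
Q=0,\qquad \kappa=-ik[w],\qquad f_{(ab)}=0,\qquad \vartheta\cdot P=\tfrac12{*dw}.
$$

Substituting back gives

$$
L\simeq\mathrm{Scal}(e)-6\lambda-\tfrac12\,dw\,{*dw}-6k^2w^2 .
$$

**Result 7.** *The action (5.2) is nonlinearly equivalent to Einstein–Proca theory with $m_1^2=12k^2$. The antisymmetric part of the Schouten tensor is the dual field strength.*

This agrees with Result 4, for which $Z=x=0$, $\tilde\mu=-4$ and $\Delta=-1/k^2$. A Maxwell term of the same origin appears in [8], and a related Einstein–Proca construction from torsion is given in [15].

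The model also couples the Schouten field to spinors through a Hermitian action, a coupling that is absent from the Hermitian action of [1]. A minimally coupled Hermitian Dirac Lagrangian depends only on the axial part of the contorsion [16]. It therefore adds $2G(i[j],\kappa)$, where $j$ is a fixed multiple of the axial current.

Eliminating $\kappa$ replaces $-6k^2w^2$ by $-6(kw+j)^2$. The axial current then sources the massive field whose dual field strength is $2\,\vartheta\cdot P$.

### 5.3 Scope

Results 2, 3 and 7 concern the full nonlinear equations. Results 4–6 concern the linearized theory, and we have not shown that (5.1) is free of additional modes at nonlinear order. Irregular vacua are not classified here. The Higgs vector is held in the APV-gauge throughout.
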